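\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of the Phase Transitions in Approximate Ranking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gao (2017) found the minimax rates for estimating the latent ranks of $n$ objects from noisy pairwise interactions. As the signal-to-noise ratio $s$ grows, the mean squared error passes from order $n^2$ to $1/s$ and then to $e^{-(1+o(1))s}$, and eventually the ranks can be recovered exactly. We give a short, self-contained proof of this result under the original assumptions. The upper bounds come from an exponential moment of the squared error, which is controlled either by a sum that factors over coordinates or by an inequality of the form $K\le C^n\sqrt K$. All the lower bounds come from one erasure argument. The bounds hold for every $n\ge2$ with explicit constants, and the $o(1)$ in the exponent disappears.

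\smallskip
\textbf{Keywords}: minimax rate, ranking, least squares, exponential moment, erasure channel.
\end{abstract}

\section{Introduction}

Suppose that each of $n$ objects has an unknown position $r(i)\in\{1,\dots,n\}$, with ties allowed. For every ordered pair we see a noisy measurement $X_{ij}$ of a number $\mu_{r(i)r(j)}$ that depends only on the two positions. Estimating $r$ is the \emph{approximate ranking} problem of Gao \cite{gao}. The main result of that paper is that least squares is minimax optimal, with a rate that changes from polynomial to exponential when a signal-to-noise ratio $s$ crosses $1$.

The result is surveyed in \cite{gaoma}. Later work gave an efficient algorithm for a linear comparison model \cite{gaozhang}, and found the same transition for permutations in Gaussian and Bradley--Terry--Luce models \cite{cgz}. These papers concern particular models. For general $\mu$ and sub-Gaussian noise, the only earlier proof we know is the original one. It counts lattice points on spheres, sums the counts in four ranges of $s$, and removes a logarithm by peeling and an entropy integral. It then proves three separate lower bounds.

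This paper gives a simpler proof, in three steps. Write $h$ for the error vector of least squares.
\begin{enumerate}
\item We bound $\E e^{\lambda\|h\|^2}$ instead of $\E\|h\|^2$. The union bound then factors over the coordinates, so nothing has to be counted.
\item To remove the logarithm, we cut the parameter space once into cubes. The quantity to be bounded reappears inside each cube at another scale, and the Cauchy--Schwarz inequality bounds it by a multiple of its own square root.
\item For the lower bounds, we choose a noise that erases coordinates of the unknown vector. The polynomial rate, the exponential rate and the failure of exact recovery can all be read from one binomial count.
\end{enumerate}
The tools are the inequalities of Jensen, Cauchy--Schwarz and Markov. No result of \cite{gao} or of empirical process theory is used.

Section \ref{sec:main} describes the model and states the five theorems of \cite[Section 2]{gao}, with the same numbering and in non-asymptotic form. Section \ref{sec:disc} credits earlier techniques and treats Gaussian comparisons. Section \ref{sec:proof} contains the proofs.

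Throughout, $n\ge2$, $[n]=\{1,\dots,n\}$, $a\wedge b=\min(a,b)$ and $a_+=\max(a,0)$. The symbols $\|\cdot\|$ and $\ip\cdot\cdot$ denote the Euclidean norm and inner product, both for vectors and for arrays indexed by the pairs $i\ne j$. The standard basis of $\mathbb{R}^n$ is $\mathbf e_1,\dots,\mathbf e_n$, and $\bar\Phi(x)=\P(N(0,1)>x)$.

\section{Main Results}\label{sec:main}

\subsection{The Approximate Ranking Model}

For a known matrix $(\mu_{ab})_{a,b\in[n]}$ and $r\in[n]^n$, put $\mu(r)=(\mu_{r(i)r(j)})_{i\ne j}$. The observation is $X=\mu(r)+Z$, where
\begin{equation}\label{eq:noise}
\P(\ip VZ>t)\le e^{-t^2/(2\sigma^2)}\qquad\text{whenever }\|V\|=1\text{ and }t>0.
\end{equation}
The entries of $Z$ may be dependent. The unknown $r$ belongs to
$$\cR=\Big\{r\in[n]^n:\ \Big|\sum_{i=1}^n r(i)-\frac{n(n+1)}2\Big|\le c_n\Big\},\qquad c_n\ge1.$$
Gao also assumes $c_n=o(\sqrt n)$, which the theorems of this section do not need. For $q\in[0,2]$ the loss is
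$$\ell_q(\tilde r,r)=\frac1n\sum_{i=1}^n|\tilde r(i)-r(i)|^q,$$
where $|x|^0$ is the indicator of $x\ne0$. There are two signal conditions, with parameters $\beta\ne0$ and $M\ge1$:
\begin{align}
\|\mu(u)-\mu(v)\|^2&\ge 2n\beta^2\|u-v\|^2&&\text{for all }u,v\in\cR,\label{eq:below}\\
\|\mu(u)-\mu(v)\|^2&\le 2Mn\beta^2\|u-v\|^2&&\text{for all }u,v\in\cR.\label{eq:above}
\end{align}
The signal-to-noise ratio is
$$s=\frac{n\beta^2}{4\sigma^2},\qquad\text{so that}\qquad 2n\beta^2=8s\sigma^2.$$

\subsection{Minimax Rates}

Let $\hat r$ be any minimizer of $\|X-\mu(u)\|$ over $u\in\cR$. We write $\tilde r$ for an arbitrary estimator. The first bound needs only the lower signal condition.

\begin{thm}\label{thm:upper1}
Assume \eqref{eq:noise} and \eqref{eq:below}. For every $q\in[0,2]$,
$$\sup_{r\in\cR}\E_r\ell_q(\hat r,r)\le\begin{cases}17e^{-s},&s>1,\\[2pt] \big(\frac2s\log\frac5s\big)^{q/2}\wedge n^q,&s\le1.\end{cases}$$
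\end{thm}

In \cite{gao} the logarithm is written $\log(1/s)$. It has the same order as ours for $s\le1/2$. Near $s=1$ it must be read as a positive constant, as is done in the proof there, because the risk does not vanish at $s=1$. The upper signal condition removes the logarithm.

\begin{thm}\label{thm:upper2}
Assume \eqref{eq:noise}, \eqref{eq:below} and \eqref{eq:above}. For every $q\in[0,2]$,
$$\sup_{r\in\cR}\E_r\ell_q(\hat r,r)\le\begin{cases}17e^{-s},&s>1,\\[2pt] (108M/s)^{q/2}\wedge n^q,&s\le1.\end{cases}$$
\end{thm}

For bounded $M$, no estimator improves on this by more than a constant factor.

\begin{thm}\label{thm:lower}
For all $n,\beta,\sigma$ there are a matrix $\mu$ and a centered law of $Z$ that satisfy \eqref{eq:noise}, \eqref{eq:below} and \eqref{eq:above} with $M=1$, such that for every $q\in[0,2]$,
$$\inf_{\tilde r}\sup_{r\in\cR}\E_r\ell_q(\tilde r,r)\ge10^{-4}\times\begin{cases}e^{-s},&s>1,\\[2pt] s^{-q/2}\wedge n^q,&s\le1.\end{cases}$$
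\end{thm}

The original statements have $e^{-(1+o(1))s}$ where these three theorems have $e^{-s}$.

\subsection{Exact Recovery and Phase Transitions}

The last transition takes place at $s=\log n+O(1)$.

\begin{thm}\label{thm:exact}
Assume \eqref{eq:noise}, \eqref{eq:below} and $s>1$. Then $\sup_{r\in\cR}\P_r(\hat r\ne r)\le17ne^{-s}$.
\end{thm}

\begin{thm}\label{thm:exact-lower}
For all $n,\beta,\sigma$ there is a model that satisfies \eqref{eq:noise}, \eqref{eq:below} and \eqref{eq:above} with $M=1$, such that
$$\inf_{\tilde r}\sup_{r\in\cR}\P_r(\tilde r\ne r)\ge1-10e^s/n.$$
\end{thm}

The probability of error therefore tends to $0$ if $s-\log n\to\infty$, and in the worst case it tends to $1$ if $s-\log n\to-\infty$. This contains the corresponding results of \cite{gao}, which assume $\liminf s/\log n>1$ and $\limsup s/\log n<1$ respectively. The table shows the four regimes when $M$ is bounded.
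\begin{center}
\begin{tabular}{l|c|c|c|c}
\hline
&$s\le n^{-2}$&$n^{-2}<s\le1$&$s>1$&$s-\log n\to\infty$\\\hline
order of the $\ell_q$ risk&$n^q$&$s^{-q/2}$&$e^{-s}$&$e^{-s}$, and $\P_r(\hat r=r)\to1$\\\hline
\end{tabular}
\end{center}

\section{Discussion}\label{sec:disc}

\subsection{Comparison with Earlier Arguments}

The model, the estimator and the rates are due to Gao \cite{gao}, and we start from the same elementary comparison of two candidate rank vectors. We do not revisit the adaptive procedures or the Poisson model of that paper.

The closest precedent for our upper bounds is the work of Golubev and Spokoiny \cite{gs} on exponential moments of minimum contrast estimators. Our proof of Theorem \ref{thm:upper1} is their summation over a discrete parameter set \cite[Theorem 2.1 and Corollary 2.4]{gs}, together with the observation that here the sum is a product. Lemma \ref{lem:max} is an inequality of the same type as \cite[Theorem 2.3]{gs}, and it likewise splits a penalized maximum into local maxima. The difference is in the treatment of those local maxima. They use a series of covering numbers over all scales, whereas we bound each one by the global quantity itself.

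Iterating our step would produce a chaining argument in the sense of Dudley \cite{dudley}. The gain is that no iteration is needed, and with it go the sequence of nets, the entropy integral and the peeling. Absorbing the unknown quantity into the left side is a familiar device, used for chaining functionals in \cite{vh}. Another route to such maxima is comparison with a Gaussian process \cite{talagrand}, for which a new proof appears in \cite{kc}. That theorem is much stronger than what is needed here.

The lower bound follows Assouad's coordinatewise method \cite{assouad}. Two ways of respecting the constraint in $\cR$ come from \cite{gao}: moving coordinates in opposite pairs, and letting the sum of the ranks vary by one. They appear there in two different proofs, and we merge them by using the steps $k$ and $-(k-1)$. Viewing the common part of two distributions as an erasure is the standard maximal coupling. Optimal sub-Gaussian constants of three-point laws are studied in \cite{ama}; we prove the simple estimate that we need.

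\subsection{Results for Gaussian Comparisons}

The noise in Theorems \ref{thm:lower} and \ref{thm:exact-lower} is discrete and has dependent entries, as \eqref{eq:noise} permits. This choice gives the exact order $e^{-s}$. The example used in \cite{gao} is Gaussian, and the same lemma covers it.

\begin{thm}\label{thm:gauss}
Let the $X_{ij}\sim N(b(r(i)-r(j)),\sigma^2)$ be independent, with $b\ne0$, and put $s'=nb^2/(4\sigma^2)$. For a universal constant $c>0$ and every $q\in[0,2]$,
$$\inf_{\tilde r}\sup_{r\in\cR}\E_r\ell_q(\tilde r,r)\ge c\times\begin{cases}e^{-s'}/\sqrt{s'},&s'>1,\\[2pt] (s')^{-q/2}\wedge n^q,&s'\le1.\end{cases}$$
If $\limsup s'/\log n<1$, then $\inf_{\tilde r}\sup_{r\in\cR}\P_r(\tilde r\ne r)\to1$.
\end{thm}

In this model $\mu$ extends to a linear map on $\mathbb{R}^n$, with
\begin{equation}\label{eq:diff}
\|\mu(x)\|^2=2b^2\Big(n\|x\|^2-\Big(\sum_{i=1}^n x_i\Big)^2\Big).
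\end{equation}
If $x$ is the difference of two distinct elements of $\cR$, then $|\sum_ix_i|\le2c_n$ and $\|x\|\ge1$. So for $c_n=o(\sqrt n)$, conditions \eqref{eq:below} and \eqref{eq:above} hold with $\beta^2=(1-4c_n^2/n)b^2$ and $M=1+o(1)$. In particular $s'=(1+o(1))s$.

\section{Proofs}\label{sec:proof}

Two lemmas are stated where they are first needed. They are proved in Section \ref{sec:aux}.

\subsection{Proofs of Theorem \ref{thm:upper1} and Theorem \ref{thm:upper2}}

Fix $r\in\cR$ and put $h=\hat r-r\in\mathbb{Z}^n$. Since $h$ has integer entries, $\ell_q\le\ell_2$. Also $\ell_q\le n^q$, and $\E\ell_q\le(\E\ell_2)^{q/2}$ by Jensen's inequality. It is therefore enough to treat $q=2$. By Jensen's inequality again, for every $\lambda>0$,
\begin{equation}\label{eq:jensen}
\E\ell_2(\hat r,r)\le\frac1{n\lambda}\log\E e^{\lambda\|h\|^2}.
\end{equation}
Expanding $\|X-\mu(\hat r)\|^2\le\|X-\mu(r)\|^2$ and using \eqref{eq:below} gives
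\begin{equation}\label{eq:basic}
\ip Z{\mu(\hat r)-\mu(r)}\ge\tfrac12\|\mu(\hat r)-\mu(r)\|^2\ge4s\sigma^2\|h\|^2.
\end{equation}
Finally, for $t>0$, comparison with a geometric series gives
\begin{equation}\label{eq:theta}
\sum_{z\in\mathbb{Z}^n}e^{-t\|z\|^2}=\Big(\sum_{j\in\mathbb{Z}}e^{-tj^2}\Big)^n\le\Big(1+\frac2{e^t-1}\Big)^n\le\Big(1+\frac2t\Big)^n.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:upper1}]
Let $z\ne0$ with $r+z\in\cR$, and put $D=\mu(r+z)-\mu(r)$. By \eqref{eq:basic}, the event $h=z$ forces $\ip ZD\ge\|D\|^2/2$. By continuity, \eqref{eq:noise} also holds with $\ge t$ in place of $>t$. Hence
$$\P(h=z)\le e^{-\|D\|^2/(8\sigma^2)}\le e^{-s\|z\|^2}.$$
The bound $\P(h=z)\le e^{-s\|z\|^2}$ is trivial for all other $z\in\mathbb{Z}^n$. For $0<\lambda<s$ we get $\E e^{\lambda\|h\|^2}\le\sum_ze^{-(s-\lambda)\|z\|^2}$, so \eqref{eq:jensen} and \eqref{eq:theta} yield
$$\E\ell_2(\hat r,r)\le\frac1\lambda\log\Big(1+\frac2{e^{s-\lambda}-1}\Big).$$
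For $s>1$, take $\lambda=1/2$. The right side is at most $4e^{-s}/(e^{-1/2}-e^{-1})\le17e^{-s}$. For $s\le1$, take $\lambda=s/2$. The right side is at most $\frac2s\log(1+\frac4s)\le\frac2s\log\frac5s$.
\end{proof}

The following lemma removes the logarithm.

\begin{lemma}\label{lem:max}
Let $T\subset\mathbb{R}^n$ be finite. Let $(Y_v)_{v\in T}$ be random variables with $\E e^{\lambda(Y_v-Y_u)}\le2e^{\lambda^2\|v-u\|^2}$ for all $u,v\in T$ and $\lambda>0$. Define
$$G(u,\lambda)=\max_{v\in T}\exp\big(\lambda(Y_v-Y_u)-3\lambda^2\|v-u\|^2\big).$$
Then $\E G(u,\lambda)\le e^{18n}$ for all $u\in T$ and $\lambda>0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:upper2}]
The bound for $s>1$ is part of Theorem \ref{thm:upper1}. For the other one, take $T=\cR$ and $Y_v=\ip Z{\mu(v)}/(\sigma^2\sqrt{8Ms})$. By \eqref{eq:noise} and \eqref{eq:above}, we can write $Y_v-Y_u=\|v-u\|W$ with $\P(W>t)\le e^{-t^2/2}$ for $t>0$. Now
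$$\lambda\|v-u\|W\le\lambda^2\|v-u\|^2+\frac{W_+^2}4\qquad\text{and}\qquad\E e^{W_+^2/4}\le1+\int_1^\infty\frac{dx}{x^2}=2,$$
so Lemma \ref{lem:max} applies. By \eqref{eq:basic}, $Y_{\hat r}-Y_r\ge\kappa\|h\|^2$ with $\kappa=\sqrt{2s/M}$. Taking $v=\hat r$ in the maximum, we find
$$G(r,\kappa/6)\ge\exp\Big(\frac{\kappa^2}{12}\|h\|^2\Big)=\exp\Big(\frac s{6M}\|h\|^2\Big).$$
Thus $\E e^{s\|h\|^2/(6M)}\le e^{18n}$, and \eqref{eq:jensen} gives $\E\ell_2(\hat r,r)\le108M/s$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

We use the two middle layers of a cube. Put $m=\lfloor(n-2)/4\rfloor$ and $d=2m+1$, so that $d\le n/2$ and $m+1\ge n/5$. Let
$$\Omega=\Big\{\omega\in\{0,1\}^d:\ \sum_{i=1}^d\omega_i\in\{m,m+1\}\Big\}.$$
Fix an integer $k$ with $1\le k\le n/2$. The vectors $g_i=k\mathbf e_i-(k-1)\mathbf e_{n+1-i}$, $i\in[d]$, are orthogonal and have squared length $\Delta^2=k^2+(k-1)^2$. Define
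$$r_0=(1,2,\dots,n)-\sum_{i=1}^m\mathbf e_{n+1-i},\qquad r_\omega=r_0+\sum_{i=1}^d\omega_ig_i.$$
The entries of $r_\omega$ lie in $[n]$ because $d+k\le n$. Their sum exceeds $n(n+1)/2$ by $\sum_i\omega_i-m$. Hence $r_\omega\in\cR$ for every $\omega\in\Omega$.

We say that a model \emph{erases with probability $p$} if, for each $\omega\in\Omega$, the data under $r_\omega$ can be generated in two steps. First, each coordinate of $\omega$ is replaced by the symbol $*$ independently with probability $p$, which gives $y\in\{0,1,*\}^d$. Then $X$ is drawn from a law that depends on $y$ alone.

\begin{lemma}\label{lem:erase}
If a model erases with probability $p>0$, then every estimator $\tilde r$ satisfies
$$\sup_{r\in\cR}\E_r\ell_q(\tilde r,r)\ge\frac p{10}\Big(\frac k2\Big)^q\qquad\text{and}\qquad\sup_{r\in\cR}\P_r(\tilde r\ne r)\ge1-\frac5{np}.$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
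Let $\mu_{ab}=\gamma a$, where $(n-1)\gamma^2=2n\beta^2$. Then $\mu$ extends linearly to $\mathbb{R}^n$ with $\|\mu(x)\|^2=8s\sigma^2\|x\|^2$, so \eqref{eq:below} and \eqref{eq:above} hold with $M=1$. Put $p=\frac12e^{-s\Delta^2}$ and
$$Z=\sum_{i=1}^d\xi_i\,\mu(g_i),$$
where the $\xi_i$ are independent and equal $-\frac12,0,\frac12$ with probabilities $p,1-2p,p$.

To check \eqref{eq:noise}, write $Z=\sigma\sum_i\eta_iU_i$, where $U_i=\mu(g_i)/\|\mu(g_i)\|$ are orthonormal, $\eta_i=2\alpha\xi_i$ and $\alpha^2=2s\Delta^2$. The odd moments of $\eta_i$ vanish, and for $j\ge1$,
$$\E\eta_i^{2j}=\alpha^{2j}e^{-\alpha^2/2}\le(2j/e)^j\le1\cdot3\cdots(2j-1).$$
The first inequality comes from maximizing over $\alpha$. The second follows by summing $\int_{l-1}^l\log(2x)\,dx\le\log(2l-1)$, which holds by concavity, over $l\in[j]$. So the moments of $\eta_i$ are at most those of $N(0,1)$, and $\E e^{\lambda\eta_i}\le e^{\lambda^2/2}$ for all real $\lambda$. By independence, $\E e^{\lambda\ip VZ}\le e^{\lambda^2\sigma^2/2}$ when $\|V\|=1$, and Markov's inequality gives \eqref{eq:noise}.

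Under $r_\omega$ we observe $X=\mu(r_0)+\sum_i(\omega_i+\xi_i)\mu(g_i)$. Whatever the value of $\omega_i$, we have $\omega_i+\xi_i=\frac12$ with probability $p$. Set $y_i=*$ in that case and $y_i=\omega_i$ otherwise. Given $y$, the law of $X$ does not depend on $\omega$, so the model erases with probability $p$. By Lemma \ref{lem:erase}, the minimax risk is at least
$$\tfrac1{20}(k/2)^qe^{-s\Delta^2}.$$
For $s>1$, take $k=1$, which gives at least $e^{-s}/80$. For $s\le1$, take $k=\lfloor s^{-1/2}\wedge(n/2)\rfloor$. Then $s\Delta^2\le2$ and $k\ge(s^{-1/2}\wedge n)/4$, which gives at least $(s^{-q/2}\wedge n^q)/(1280e^2)$. Since $1280e^2<10^4$, the theorem follows.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:exact} and Theorem \ref{thm:exact-lower}}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
By Theorem \ref{thm:upper1}, $\P_r(\hat r\ne r)\le n\E_r\ell_0(\hat r,r)\le17ne^{-s}$.
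\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact-lower}]
With $k=1$, the model of Section \ref{sec:lower} erases with probability $e^{-s}/2$. Apply the second bound of Lemma \ref{lem:erase}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gauss}}

Keep the vectors $r_\omega$ of Section \ref{sec:lower}, and let $\tau^2=1/(8s'\Delta^2)$. By \eqref{eq:diff}, $\|\mu(x)\|^2\le8s'\sigma^2\|x\|^2$. Viewing arrays as column vectors, we see that $\Sigma=\sigma^2I-\tau^2\sum_i\mu(g_i)\mu(g_i)^{T}$ is positive semidefinite. Under $r_\omega$, therefore, $X$ has the law of
$$\mu(r_0)+\sum_{i=1}^d\zeta_i\,\mu(g_i)+Z',$$
where $\zeta_i\sim N(\omega_i,\tau^2)$ and $Z'\sim N(0,\Sigma)$ are independent.

The minimum of the densities of $N(0,\tau^2)$ and $N(1,\tau^2)$ has mass $p=2\bar\Phi(\sqrt{2s'}\Delta)$. Hence $N(\omega_i,\tau^2)=pQ_*+(1-p)Q_{\omega_i}$ for fixed laws $Q_*,Q_0,Q_1$. Drawing $\zeta_i$ from $Q_{y_i}$ shows that the model erases with probability $p$.

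Now apply Lemma \ref{lem:erase}. For $s'\le1$, take $k=\lfloor(s')^{-1/2}\wedge(n/2)\rfloor$, so that $p\ge2\bar\Phi(2)$. For the other two claims, take $k=1$ and use the standard bound $\bar\Phi(x)\ge xe^{-x^2/2}/(\sqrt{2\pi}(1+x^2))$. It shows that $p$ is at least a constant times $e^{-s'}/\sqrt{s'}$ for $s'>1$, and that $np\to\infty$ when $\limsup s'/\log n<1$. \qed

\subsection{Proofs of Auxiliary Lemmas}\label{sec:aux}

\begin{proof}[Proof of Lemma \ref{lem:max}]
Let $K$ be the supremum of $\E G(u,\lambda)$ over all $u\in T$ and $\lambda>0$. Bounding the maximum by a sum gives $K\le2|T|<\infty$.

Fix $u$ and $\lambda$, and partition $T$ into the cells
$$T_z=\big\{v\in T:\ \lambda(v-u)\in z+[-\tfrac12,\tfrac12)^n\big\},\qquad z\in\mathbb{Z}^n.$$
In a nonempty cell $T_z$, let $w$ be a point nearest to $u$. Then $\lambda\|w-u\|\ge\|z\|/2$, since a real number that rounds to the integer $j$ has modulus at least $|j|/2$. For $v\in T_z$ we have $\lambda^2\|v-w\|^2\le n$, so the definition of $G(w,2\lambda)$ gives
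$$e^{2\lambda(Y_v-Y_w)}\le e^{12n}G(w,2\lambda).$$
Since also $\|v-u\|\ge\|w-u\|$,
$$\max_{v\in T_z}e^{\lambda(Y_v-Y_u)-3\lambda^2\|v-u\|^2}\le e^{6n}\,G(w,2\lambda)^{1/2}\,e^{\lambda(Y_w-Y_u)}\,e^{-3\lambda^2\|w-u\|^2}.$$
By the Cauchy--Schwarz inequality, the expectation of the right side is at most
$$e^{6n}\sqrt K\,\big(2e^{4\lambda^2\|w-u\|^2}\big)^{1/2}e^{-3\lambda^2\|w-u\|^2}\le e^{6n}\sqrt{2K}\,e^{-\|z\|^2/4}.$$
Summing over $z$ and using \eqref{eq:theta} gives $\E G(u,\lambda)\le(9e^6)^n\sqrt{2K}$. As $u$ and $\lambda$ were arbitrary, $K\le(9e^6)^n\sqrt{2K}$. Since $K$ is finite, $K\le2(9e^6)^{2n}\le e^{18n}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:erase}]
Draw $\omega$ uniformly from $\Omega$; it suffices to bound the average risks. Given $y$, the vector $\omega$ is independent of $\tilde r$, and it is uniform on the set $\Omega_y$ of elements of $\Omega$ that agree with $y$ at the unerased coordinates.

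Call an index $i$ \emph{ambiguous} if $y_i=*$ and $\sum_{j\ne i}\omega_j=m$. Every $\omega\in\Omega$ has exactly $m+1$ indices with the second property. So the number $N$ of ambiguous indices is $\mathrm{Binomial}(m+1,p)$.

Condition on $y$, $(\omega_j)_{j\ne i}$ and $\tilde r$. This determines whether $i$ is ambiguous. If it is, then $r_\omega(i)$ equals $i$ or $i+k$ with probability $1/2$ each, and one of these two values is at distance at least $k/2$ from $\tilde r(i)$. Summing over $i$,
$$\E\ell_q(\tilde r,r_\omega)\ge\frac{\E N}{2n}\Big(\frac k2\Big)^q=\frac{(m+1)p}{2n}\Big(\frac k2\Big)^q\ge\frac p{10}\Big(\frac k2\Big)^q.$$
Flipping an ambiguous coordinate of $\omega$ gives another element of $\Omega_y$, so $|\Omega_y|\ge N+1$. As the vectors $r_\omega$ are distinct,
$$\P(\tilde r=r_\omega)\le\E\frac1{|\Omega_y|}\le\E\frac1{N+1}=\frac{1-(1-p)^{m+2}}{(m+2)p}\le\frac5{np},$$
which is the second bound.
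\end{proof}

\end{document}
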